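# Self-trapping without density gradients in an array of Tonks-Girardeau gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the transverse motion of impenetrable bosons in an array of tunnel-coupled tubes after the axial trap is switched off. We prove that the net transverse flow is an arbitrarily small fraction of the ballistic flow, as long as the energy scale of the expanding gas exceeds a fixed multiple of the tunneling energy. The bound holds for every initial state of a dense cloud with many atoms per tube, is uniform in the atom number, and does not involve density gradients. Ideal gases and mean-field theory both violate it. This establishes, in the strong coupling limit, the correlation-induced self-trapping proposed by Reinhard *et al.*

---

Atoms in a 2D optical lattice form an array of 1D gases whose microscopic Hamiltonian is accurately known [1], and whose interactions can be made strong enough to fermionize them [2]. A single tube is exactly solvable. Once atoms tunnel between tubes, much less is known, especially far from equilibrium. Expansion experiments and simulations of small lattices show that coupling strongly interacting chains slows their spreading [3]. The general rigorous bounds on bosonic transport [4], however, allow speeds of the order of the tunneling rate at any interaction strength.

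Conventional self-trapping relies on a difference in mean-field energy between neighboring sites [5,6], and quantum fluctuations can destroy it [7]. Reinhard *et al.* [8] observed a delay in the transverse expansion of a tube array that mean-field models did not reproduce. They suggested that correlations suppress tunneling even without density gradients. Li *et al.* [9] supported this with two-tube numerics and a qualitative picture for the Tonks-Girardeau (TG) gas. Related suppression is known from low-energy theories of coupled chains near equilibrium [10,11]. Here we prove the proposal for the full 2D array of continuum TG gases, including the axial expansion. We assume neither a low-energy description nor local equilibrium.

A simple picture shows what has to be proved. Number the atoms of two neighboring tubes by their axial position. After the Bose-Fermi mapping [12], the tunneling amplitude of the $i$th atom carries the sign $(-1)^{i-1}$, which reverses whenever it passes another atom. Random passings would dephase the current. But decoupled tubes do not thermalize, so we must also exclude entangled states in which the reversals conspire. We do so by comparing the signs at three widely separated times. They can be reordered at the cost of an operator that probes one cell of phase space, and persistent order forces that cell to be empty.

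We set $\hbar=M=1$ and label the tubes by $j\in\mathbb Z^2$. The Hamiltonian of the $N$ atoms is

$$H=H_0-JT,\qquad T=\sum_{\langle jj'\rangle}\int dz\,(\psi_j^\dagger\psi_{j'}+\text{h.c.}).\tag{1}$$

Here $H_0$ is the axial kinetic energy, with the wave function vanishing when two atoms of one tube meet, and $\|T\|\le4N$. The trap $V=\frac12\omega^2\sum_iz_i^2$ is switched off at $t=0$. The initial state is arbitrary, with finite $\mathcal E=\langle H_0+V\rangle/N$.

For a bond $\ell$ joining tubes 1 and 2, let $I_\ell=i\int dz\,(\psi_1^\dagger\psi_2-\text{h.c.})$. The net number of atoms transferred across it is $Q_\ell(t)=J\int_0^t\langle I_\ell\rangle dt'$. The transverse width is given by $\sigma^2=N^{-1}\sum_j|j|^2\langle N_j\rangle$, and the axial expansion factor is $b(t)=\sqrt{1+\omega^2t^2}$.

**Theorem.** *For every $\epsilon>0$ and $A\ge1$ there is $c>0$, depending on nothing else, such that the following holds whenever*

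$$Jb(t)^2\le c\,\mathcal E,\qquad \omega\, b(t)\le c\,\mathcal E.\tag{2}$$

*(a) For any set $\mathcal B$ of at most $AN\omega/\mathcal E$ bonds,*

$$\sum_{\ell\in\mathcal B}|Q_\ell(t)|\le\epsilon\,(1+Jt)\,N.\tag{3}$$

*(b) If $1\le\sigma(0)^2\le AN\omega/\mathcal E$ and $\epsilon(1+Jt)<\sigma(0)$, then*

$$|\sigma(t)-\sigma(0)|\le\epsilon\,(1+Jt).\tag{4}$$

*If the trap is left on, the same holds with $b\equiv1$. Part (a) also holds on periodic square arrays.*

A degenerate tube holds about $2\mathcal E/\omega$ atoms, so $A$ is of order one for a cold cloud. Its linear density $n(t)$ satisfies $n^2\sim\mathcal E/b^2$. For long tubes ($\omega^2\le cJ\mathcal E$), Eq. (2) therefore says that the cloud remains trapped at least until $n^2$ has fallen to a fixed multiple of $J$.

Without interactions, bosons or fermions with no initial intertube coherence obey $\sigma^2=\sigma(0)^2+4J^2t^2$, which violates Eq. (4) for $Jt\sim\sigma(0)\gg1$. On a periodic array, the coupled Gross-Pitaevskii equations of Ref. [8] have the uniform solutions $e^{i\pi j_x/2}\Phi(z,t)$. These give $\sum_\ell|Q_\ell|=2JtN$ at any interaction strength, which violates Eq. (3).

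We begin the proof by removing the expansion. Choose the unit of length so that $\mathcal E=1$. Rescale each coordinate by $b$, extract the phase $\exp(i\dot b\sum z_i^2/2b)$ [13], and use the time $\theta=\int_0^t dt'/b^2$. These operations commute with $T$ and $I_\ell$, and the Hamiltonian becomes

$$\tilde H=H_0+V-Jb^2T.\tag{5}$$

Integrating $d\langle\tilde H\rangle/d\theta$ gives $\langle H_0+V\rangle\le N+8NJb^2\le2N$ for $c\le1/8$. Let $F_\ell=\langle\sum_i(1+p_i^2)\rangle$, summed over the atoms in the two tubes of $\ell$. Then

$$\sum_\ell F_\ell\le20N,\qquad\Big\langle\sum_iz_i^2\Big\rangle\le4N/\omega^2.\tag{6}$$

Now fix a bond. Order its atoms, $z_1<z_2<\dots$, and treat the tube label as a spin, with $Z=|1\rangle\langle1|-|2\rangle\langle2|$ and $Y=i|1\rangle\langle2|-i|2\rangle\langle1|$. Multiply the wave function by $\prod_iZ_i^{\,i-1}$. This factor changes sign when adjacent atoms with different labels cross. It therefore turns the two TG gases into free spin-1/2 fermions, with

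$$I_\ell=\sum_i(-1)^{i-1}Y_i.\tag{7}$$

We write $X,P$ for one-particle position and momentum, $\hat K=\sum_iK_i$ for one-body operators, and $\Gamma(v)=v\otimes v\otimes\cdots$ for $\|v\|\le1$. A variation $\delta v=\sum_m|f_m\rangle\langle g_m|$ produces

$$\delta\Gamma(v)=\sum_mc^\dagger(f_m)\,\Gamma(v)\,c(g_m).\tag{8}$$

The same formula with $\delta v=[K,v]$ gives $[\hat K,\Gamma(v)]$. Since $\|c(f)\|=\|f\|$, we have $\|\Gamma(v)-\Gamma(v')\|\le\|v-v'\|_1$, where $\|\cdot\|_1$ is the trace norm.

We next represent the current by a bounded density. Let $u=e^{i\pi\xi}$, where $\xi(z)$ is real and smooth, with $\xi=1$ for $z\le-r$ and $\xi=0$ for $z\ge r$. Thus $u=\operatorname{sgn}z$ for $|z|\ge r$. Let $\zeta$ be a smooth, compactly supported cutoff equal to 1 on $[-1,1]$, and put $q=P\zeta(P/\Lambda)$. Define

$$u_\pm=e^{\pm irYq}\,u(X)\,e^{\mp irYq},\qquad O=\frac{\Gamma(u_+)-\Gamma(u_-)}{4r}.\tag{9}$$

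Note that $u_-=Zu_+Z$. We write $O(y,s)$ for $O$ translated by $y$ and evolved with $H_0$ for a time $s$, and $O(y)=O(y,0)$.

To control cutoffs we use the fact that $[f(P),u(X)]$ has a momentum kernel proportional to

$$\frac{f(p)-f(p')}{p-p'}\;\widetilde{u'}(p-p'),\tag{10}$$

where $\widetilde{u'}$ is the Fourier transform of $u'$. For smooth $f$ of compact support this is a Schwartz function. In particular, $u_\pm-u$ is trace class.

Now let $f$ be $YP[1-\zeta(P/\Lambda)]$ or $\frac12P^2[1-\zeta(P/\Lambda)]$, with $\Lambda\ge4$. Take $\delta v=e^{i\phi}[f,u]e^{-i\phi}$ in Eq. (8), where $\phi$ is any real function of $P$ and $Y$. The translates of the resulting operator obey

$$\int dy\,|\langle\delta\Gamma(y)\rangle|\le C_rF_\ell/\Lambda.\tag{11}$$

To see this, split the kernel (10) smoothly into unit momentum cells $m,m'$. Each piece vanishes unless $\max(|m|,|m'|)\ge\Lambda-2$. Together with its first four derivatives, it is bounded by $C_{mm'}=C_r(|m|+|m'|)(1+|m-m'|)^{-4}$. Its Fourier series is thus a sum of products of bounded functions on the two cells, with total weight $O(C_{mm'})$. The factors $e^{\pm i\phi}$ do not change the moduli of these functions. By Plancherel's theorem and the Cauchy-Schwarz inequality, the piece contributes $O(C_{mm'}\sqrt{N_mN_{m'}})$, where $N_m$ is the mean occupation of cell $m$. Schur's test, with $\sum_m(1+m^2)N_m\le CF_\ell$, gives Eq. (11).

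It follows that, for any $\delta>0$, we can fix $r$, $\Lambda$ and $D\ge1$ such that, with $L=D/\omega$,

$$\sum_\ell\Big|\langle I_\ell\rangle-\int_{-L}^{L}\langle O(y)\rangle\,dy\Big|\le\delta N.\tag{12}$$

Indeed, first set $q=P$, so that $u_\pm=u(X\pm rY)$. Then $O(y)$ vanishes unless an atom lies within $2r$ of $y$. An atom with $|z_i|\le L-2r$ and no neighbor within $4r$ contributes exactly $(-1)^{i-1}Y_i$ to the integral. Every other atom causes an error of at most 3.

Equation (6) bounds the number of distant atoms by $CN/D^2$. To count close neighbors, divide the axis into unit intervals. By the Pauli principle, $m\ge3$ atoms in one interval have kinetic energy at least of order $m^3$. So at most $CF_\ell/m_0^2$ atoms lie in or next to an interval holding more than $m_0$ atoms. For each remaining atom, having a close neighbor confines $z_i$ to a set of length $Cm_0r$ per interval. The Sobolev inequality in $z_i$ bounds the number of such atoms by $Cm_0rF_\ell$. Taking $m_0=r^{-1/3}$ gives $Cr^{2/3}F_\ell$ in total. Finally, interpolating between $P$ and $q$ and using Eq. (11) costs $C_rF_\ell/\Lambda$. This proves Eq. (12).

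The main task is to show that $O$ averages to zero in every state. This rests on a one-particle fact. A Hilbert-Schmidt estimate for a related combination of three sign operators is due to Tsirelson [14].

**Lemma 1.** *Let $L_k=X+t_kP-y_k$, $k=1,2,3$, with distinct $t_k$, and let $s_k=\operatorname{sgn}L_k$ and $w=(s_1s_2s_3)^2$. Then $w-1$ is trace class, $w$ is trace-norm continuous in the parameters, and $\det w=\pm i$. If $u_k=u(\lambda L_k')$, where $\lambda\to\infty$ and the parameters of $L'_k$ tend to those of $L_k$, then*

$$u_1u_2^\dagger u_3\,(u_3u_2^\dagger u_1)^\dagger\to w\quad\text{in trace norm.}\tag{13}$$

*Proof.* Put $\Delta=s_1s_2s_3-s_3s_2s_1$, so that $w-1=\Delta s_1s_2s_3$. An affine canonical transformation, locally continuous in the parameters, brings the three lines $L_k=0$ to $P+X=0$, $X=d$ and $P-X=0$. This may require exchanging 1 and 3, which only changes the sign of $\Delta$.

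We have $\operatorname{sgn}(P\pm X)=e^{\mp iX^2/2}(\operatorname{sgn}P)e^{\pm iX^2/2}$, and $\operatorname{sgn}P$ has kernel $i/[\pi(x-x')]$. By the Poincaré-Bertrand formula, $s_1s_2s_3-s_2$ has kernel

$$\frac1{\pi^2}\,\text{p.v.}\!\int\operatorname{sgn}(z-d)\,a_z(x)\,a_z(x')\,dz,\qquad a_z(x)=\frac{e^{i(z^2-x^2)/2}}{x-z}.$$

The reversed product gives the complex conjugate. Rotate the two half-lines onto the outgoing rays $d\pm e^{i\pi/4}\mathbb R_+$. The half-residues add up to $-2\pi\sin[(x^2-x'^2)/2]/(x-x')$, which is real and cancels in $\Delta$. Hence

$$\Delta(x,x')=\frac{2i}{\pi^2}\,\mathrm{Im}\sum_\pm\int_{d\pm e^{i\pi/4}\mathbb R_+}a_z(x)\,a_z(x')\,dz.\tag{14}$$

The integrand has rank one and trace norm $\pi e^{-\mathrm{Im}z^2}/|\mathrm{Im}z|$, which is integrable for $|z-d|\ge1$. For $|z-d|\le1$, write $a_z=(x-z)^{-1}+\rho_z$. The remainder $\rho_z$ is bounded in $L^2$, so all terms containing it have integrable trace norm $O(|\mathrm{Im}z|^{-1/2})$. In the last term, $[(x-z)(x'-z)]^{-1}$, taking the imaginary part produces four segments. They join into one path through $d$ in each half-plane. Cauchy's theorem moves both paths onto arcs of $|z-d|=1$ that avoid the real axis. Thus $\Delta$ is trace class, and it is continuous in $d$ by dominated convergence.

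Since $u(x)=\frac12\int\operatorname{sgn}(x-a)\,u'(a)\,da$ and $\frac12\int u'=1$, the operator $u_1u_2^\dagger u_3-u_3u_2^\dagger u_1$ is an average of operators $\Delta$ whose parameters converge. This gives Eq. (13).

The left side of Eq. (13) is a product of conjugates of the group commutators of $(u_1,u_2^\dagger)$, $(u_1,u_3)$ and $(u_2^\dagger,u_3)$. The Helton-Howe formula [15] states that $\det(e^Se^{S'}e^{-S}e^{-S'})=e^{\operatorname{tr}[S,S']}$ for bounded $S,S'$ with trace-class commutator. Evaluating a kernel of the form (10) on the diagonal gives

$$\operatorname{tr}[\xi(\lambda L'_k),\xi(\lambda L'_l)]=\frac{i}{2\pi}\eta_{kl},\qquad\eta_{kl}=\operatorname{sgn}(t_l-t_k).$$

The determinant is therefore $\exp[\frac{i\pi}2(\eta_{12}-\eta_{13}+\eta_{23})]=\pm i$, and it passes to the limit. ∎

The idea that exchange phases limit the size of averaged operators is familiar from chiral vertex operators [16], where the phases are numbers. Here they are the operators $\Gamma(w)$.

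**Lemma 2.** *For fixed $r$ and $\Lambda$, uniformly over all states of the two tubes,*

$$\frac1{\tau^2}\int_0^\tau\!\!\int_0^\tau\langle O(y,s)\rangle\,dy\,ds\to0\qquad(\tau\to\infty).\tag{15}$$

*Proof.* Suppose not. Average a violating sequence of states over its squares and take a weak-* limit point. This is a space-time invariant state on the bounded operators of Fock space, with $\langle O\rangle\ne0$. We work in its Gelfand-Naimark-Segal representation, with cyclic vector $\Omega$. Let $\Pi$ project onto the invariant vectors, and set $G=\Gamma(u(X))$ and $E=\Pi G\Pi$. We will show that every $\Phi$ in the closed range of $E$ contains no particles.

Fix an invariant vector $\Xi$ and $\alpha>0$. By the mean ergodic theorem [17], there is a finite convex combination $B$ of translates of $G$ such that $B\Xi$, $B^\dagger E\Xi$ and $BE^\dagger E\Xi$ lie within $\alpha$ of $E\Xi$, $E^\dagger E\Xi$ and $EE^\dagger E\Xi$, respectively. Every translate of $B$ has the same property. For any three translates, both $B_1B_2^\dagger B_3\Xi$ and $B_3B_2^\dagger B_1\Xi$ thus lie within $3\alpha$ of $EE^\dagger E\Xi$.

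Choose a momentum $p_0$ and three lines as in Lemma 1. Translate $B_k$ by $(y,s)=(p_0\lambda^2t_k+\lambda y_k,\ \lambda^2t_k)$. Let $W_\lambda$ be the unitary with $W_\lambda^\dagger XW_\lambda=\lambda X$ and $W_\lambda^\dagger PW_\lambda=p_0+P/\lambda$, and write $K^\lambda=W_\lambda KW_\lambda^\dagger$. Each term of $B_k$ has the form $\Gamma(u(X+sP-y))$, and $W_\lambda^\dagger(X+sP-y)W_\lambda=\lambda L_k'$ with $L_k'\to L_k$. Equation (13) then gives

$$\|B_1B_2^\dagger B_3-\Gamma(w^\lambda)B_3B_2^\dagger B_1\|\to0.$$

Since $\alpha$ is arbitrary and the range of $EE^\dagger E$ is dense in that of $E$,

$$[\Gamma(w^\lambda)-1]\Phi\to0\qquad(\lambda\to\infty).\tag{16}$$

The unitaries with property (16) form a group that is closed in trace norm. It contains $gwg^\dagger$ for every affine canonical transformation $g$, because a dense set of such $g$ maps our lines to lines of the same form.

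Take $v=w^\dagger gwg^\dagger$ with $g$ a small phase-space translation. Since $w$ is not a scalar, we can arrange that $v=e^{iK}$ with $K=K^\dagger$ and $0<\|K\|_1<1$. Allowing for spin, $\|\widehat{K^\lambda}\|<2$, so Eq. (16) for $v$ implies $\widehat{K^\lambda}\Phi\to0$. The same holds for every operator in the closed span of all conjugates $gKg^\dagger$.

This span contains every traceless trace-class operator. To prove it, let a bounded $S$ satisfy $\operatorname{tr}(SgKg^\dagger)=0$ for all $g$. The transform $\operatorname{tr}(Ke^{i(aX+a'P)})$ is nonzero at some $(a,a')\neq0$, and $g$ moves this point to any other nonzero point. In Werner's calculus [18], the convolution of two trace-class operators is an integrable function, convolution is commutative and associative, and this transform turns it into a product. Let $S'_x$ denote the phase-space translates of any trace-class $S'$. The bounded function $x\mapsto\operatorname{tr}(SS'_x)$ is then annihilated by convolution with integrable functions whose Fourier transforms have no common zero outside the origin. By Wiener's theorem its spectrum is contained in $\{0\}$, so it is constant. Hence $S$ commutes with all translations and is a scalar. The claim follows from the Hahn-Banach theorem.

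Now write $w=e^{iK_0}$ with $K_0$ self-adjoint and trace class, and let $f$ be a normalized eigenvector of $K_0$. The operator $K_0-(\operatorname{tr}K_0)|f\rangle\langle f|$ is traceless and commutes with $K_0$. Equation (16) therefore reduces to

$$[(\det w)^{n_\lambda}-1]\Phi\to0,$$

where $n_\lambda\in\{0,1,2\}$ counts the atoms in the mode $W_\lambda f$. Since $\det w=\pm i$, we conclude that $n_\lambda\Phi\to0$.

Because $\Phi$ is translation invariant, it has a bounded momentum distribution. The expectation of $n_\lambda$ is this distribution smoothed over a width $1/\lambda$ around $p_0$. As $p_0$ is arbitrary, the distribution vanishes. So all annihilation operators give zero on $\Phi$.

Finally, $\Gamma(e^{\pm irYq})$ commutes with space-time translations and preserves the empty vectors. Hence $\Phi_0=\Pi[\Gamma(u_+)-\Gamma(u_-)]\Omega$ is empty as well. Since $u_-u_+^\dagger-1$ is trace class, $\Gamma(u_-u_+^\dagger)\Phi_0=\Phi_0$. It follows that

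$$\|\Phi_0\|^2=\langle\Phi_0|[\Gamma(u_+u_-^\dagger)-1]\Gamma(u_-)|\Omega\rangle=0.$$

Thus $4r\langle O\rangle=\langle\Omega|\Phi_0\rangle=0$, a contradiction. ∎

Lemma 2 concerns decoupled tubes. To transfer it to the array uniformly in $N$, we need to know that $O$ is local for the original bosons.

Suppose that $v$ does not couple an interval to its exterior and equals $\operatorname{sgn}X$ outside it. If $m$ atoms lie to the left of the interval, then $\Gamma(v)$ carries the factor $(-1)^m$. The factor $\prod_iZ_i^{i-1}$ in the Bose-Fermi mapping also conjugates the spins inside the interval by $Z^m$. The two dependences on $m$ cancel in $\Gamma(v)-\Gamma(ZvZ)$. This difference thus acts only on the bosons inside the interval, and it conserves their number.

Let $h=\frac12P^2\zeta(P/\Lambda')$ and $v_s=e^{ish}u_+e^{-ish}$. Define $O'(y,s)$ like $O(y)$, with $v_s$ in place of $u_+$ and $Zv_sZ$ in place of $u_-$. For $0\le s\le\tau$, differentiate $\langle O'(y,s-s')\rangle_{\theta+s'}$ with respect to $s'$, using Eq. (5). Three commutators appear.

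The first is with the one-body operator built from $\frac12P^2-h$. By Eq. (11), its integral over $y$ is at most $C_rF_\ell/\Lambda'$. The same estimate bounds the difference between $O'(y,s)$ and $O(y,s)$ by $C_r\tau F_\ell/\Lambda'$.

The second is with $V$. Since $v_s-u(X)$ has a Schwartz kernel, Eq. (8) bounds its norm by $C\omega^2(1+|y|)$.

The third is with $Jb^2T$. Truncating $v_s-u(X)$ to $[-R,R]$ leaves a contraction and costs $O(R^{-4})$ in trace norm. Therefore $O'(y,s)$ is a sum over $R=1,2,\dots$ of operators of norm $O(R^{-4})$ that act within a distance $R$ of $y$. Each commutes with all tunneling except that within its interval on the seven bonds touching its two tubes. Both it and that part of $T$ conserve the number of atoms in this interval of the eight tubes involved. The expectation of the commutator is thus at most $CR^{-4}$ times the mean of that number. Integrating over $y$ and summing over $R$ and over bonds gives $CN$.

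Together these estimates yield

$$\sum_{\ell\in\mathcal B}\int_{-L}^Ldy\,\big|\langle O(y)\rangle_{\theta+s}-\langle O(y,s)\rangle_\theta\big|\le\frac{C_r\tau N}{\Lambda'}+C'\big(Jb^2N+\omega^2L^2|\mathcal B|\big),\tag{17}$$

where $C'$ depends only on $r,\Lambda,\Lambda'$ and $\tau$.

We can now choose the parameters in order. Fix $r,\Lambda,D$ by Eq. (12). By Lemma 2, choose $\tau$ so that the average (15) is at most $\delta/(2AD)$ in modulus. Shifting the range $[-L,L]$ by up to $\tau$ changes an integral of $O$ by at most $\tau/r$. Using $|\mathcal B|\le A\omega N$, we obtain

$$\sum_{\ell\in\mathcal B}\Big|\frac1\tau\int_0^\tau\!ds\int_{-L}^L\!dy\,\langle O(y,s)\rangle_\theta\Big|\le\Big(\delta+\frac{A\omega\tau}{r}\Big)N.$$

Next take $\Lambda'$ large and then $c$ small, noting that $Jb^2\le c$ and $\omega^2L^2|\mathcal B|\le AD^2cN$. Equations (12) and (17) give

$$\sum_{\ell\in\mathcal B}\Big|\frac1\tau\int_0^\tau\langle I_\ell\rangle_{\theta+s}\,ds\Big|\le4\delta N.\tag{18}$$

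Divide the evolution into windows of length $\tau$ in $\theta$. Since $d\ln b/d\theta=\omega^2t\le c$, the factor $b^2$ changes by at most $e^{2c\tau}$ within a window. We also have $dt=b^2d\theta$ and $\sum_\ell|\langle I_\ell\rangle|\le4N$. Hence

$$\sum_{\ell\in\mathcal B}|Q_\ell|\le\big[4\delta+4(e^{2c\tau}-1)\big]JtN+4c\tau N,$$

where the last term accounts for the final, incomplete window. Taking $\delta$ and then $c$ small proves part (a).

For part (b), write $\sigma_0=\sigma(0)$ and consider times up to which $\sigma\le2\sigma_0$. The quantity $N(\sigma^2-\sigma_0^2)$ is a sum of the $Q_\ell$ with weights of size at most $2|j|+1$. There are $O(D_1^2\sigma_0^2)$ bonds within a radius $D_1\sigma_0$, where $D_1\ge2$. Part (a), applied with $CD_1^2A$ and $\epsilon'$, bounds their contribution by $CD_1\sigma_0\epsilon'(1+Jt)N$. The remaining bonds contribute at most $CJtN\sigma_0/D_1$, because $\sum_j|j|^2\langle N_j\rangle\le4N\sigma_0^2$. Choosing $D_1$ large and then $\epsilon'$ small gives Eq. (4). Since $\epsilon(1+Jt)<\sigma_0$, continuity shows that $\sigma$ never reaches $2\sigma_0$. With the trap left on, Eq. (5) holds with $b\equiv1$ and the argument is unchanged. This completes the proof.

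The mechanism differs from the one suggested in Refs. [8,9], where a tunneling atom is stopped by the energy cost of mismatched correlations. Lemma 2 holds for arbitrarily excited states, so it requires no energy barrier. Nor is Pauli exclusion alone responsible, since free fermions cross the array ballistically. What matters is the alternating sign in Eq. (7), together with the fact that it cannot stay ordered in space and time at nonzero density. Lenard's theorem [19] excludes long-range order in the TG ground state. Lemma 2 excludes the corresponding intertube order in all stationary states.

The result has three limitations. First, it assumes infinite repulsion. The experiment of Ref. [8] started at $\gamma\approx0.2$–$0.5$, with $\gamma$ growing as the tubes expanded, and we do not claim to account quantitatively for its data. Second, the proof of Lemma 2 is by compactness and gives no value for $c$. Third, we bound the delay from below but do not prove that ballistic expansion follows. Our criterion compares $J$ with the chemical potential of the expanding gas, as does the measured, roughly constant ratio $\rho(t_c)/J$ [8].

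In conclusion, we have proved that an array of TG gases traps itself transversely, whatever its initial state and whether or not it has density gradients. For long tubes, the trapping survives axial expansion until the chemical potential falls to a fixed multiple of the tunneling energy. Extending Lemma 2 to finite repulsion would carry the result to the intermediate coupling regime.

---

[1] I. Bloch, J. Dalibard, and W. Zwerger, Rev. Mod. Phys. **80**, 885 (2008).

[2] T. Kinoshita, T. Wenger, and D. S. Weiss, Science **305**, 1125 (2004); B. Paredes *et al.*, Nature **429**, 277 (2004).

[3] J. P. Ronzheimer *et al.*, arXiv:1301.5329; L. Vidmar *et al.*, arXiv:1305.5496.

[4] N. Schuch, S. K. Harrison, T. J. Osborne, and J. Eisert, Phys. Rev. A **84**, 032309 (2011); J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

[5] A. Smerzi *et al.*, Phys. Rev. Lett. **79**, 4950 (1997); A. Trombettoni and A. Smerzi, Phys. Rev. Lett. **86**, 2353 (2001).

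[6] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005); T. Anker *et al.*, Phys. Rev. Lett. **94**, 020403 (2005).

[7] R. Hipolito and A. Polkovnikov, arXiv:0910.4977.

[8] A. Reinhard, J.-F. Riou, L. A. Zundel, D. S. Weiss, S. Li, A. M. Rey, and R. Hipolito, arXiv:1207.4231.

[9] S. Li *et al.*, arXiv:1305.4442.

[10] D. G. Clarke, S. P. Strong, and P. W. Anderson, Phys. Rev. Lett. **72**, 3218 (1994).

[11] A. F. Ho, M. A. Cazalilla, and T. Giamarchi, Phys. Rev. Lett. **92**, 130405 (2004).

[12] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[13] A. Minguzzi and D. M. Gangardt, Phys. Rev. Lett. **94**, 240404 (2005).

[14] B. Tsirelson, arXiv:quant-ph/0611147.

[15] J. W. Helton and R. E. Howe, Lecture Notes in Math. **345**, 141 (1973).

[16] K.-H. Rehren, arXiv:hep-th/9605156.

[17] L. Alaoglu and G. Birkhoff, Ann. Math. **41**, 293 (1940). For a group of unitaries, the projection of a vector onto the invariant vectors lies in the closed convex hull of its orbit. We apply this to a direct sum of three vectors.

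[18] R. Werner, J. Math. Phys. **25**, 1404 (1984).

[19] A. Lenard, J. Math. Phys. **5**, 930 (1964).
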